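\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\D{\Delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Processes without birth along non-convex mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulibaly-Pasquier proved that the Brownian motion running backwards from the explosion time of a strictly convex mean curvature flow is unique in law. We remove convexity. For every closed immersed flow, in any codimension and for any speed of diffusion, the number of extremal laws starting from a point is at most the Gaussian density of that point. For embedded hypersurfaces of any dimension there is exactly one. This needs no further hypothesis at the speed for which the process is a martingale, and it holds at every speed unless some tangent flow has multiplicity at least four. In these cases the process without birth is unique if and only if the flow shrinks to a point.
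\end{abstract}

\section{Setting and first estimates}

Let $M$ be a closed connected manifold of dimension $n\ge1$, and let $F_t:M\to\R^d$, $t\in[0,T[$, $T<\infty$, be a smooth family of immersions with
\[
\partial_tF_t=\D_tF_t=\vec H .
\]
Here $\D_t$ is the Laplacian of the induced metric $g(t)$, whose volume measure is $\mu_t$. The case of interest is when $T$ is the explosion time. We write $(t,x)\to z$ when $t\uparrow T$ and $F_t(x)\to z$, and we denote by $M_T$ the compact set of all such limits $z$. The flow \emph{shrinks to a point} if $M_T$ has one element.

\begin{definition}
Let $\kappa>0$. A process without birth of speed $\kappa$ is a continuous $M$-valued process $(X_\tau)_{\tau\in]0,T]}$ which, on each interval $[\epsilon,T]$, is a diffusion with generator $\kappa\D_{T-\tau}$.
\end{definition}

\begin{remark}
These processes were introduced in \cite{CP}. The one constructed in Section 2 of that paper has $\kappa=1$, the speed at which $F_{T-\tau}(X_\tau)$ is a martingale. Its main theorem, stated for $\kappa=\frac12$, is uniqueness in law for a strictly convex hypersurface with $n\ge2$. The proof relies on the convergence to a round sphere \cite{H84}. We know of no published extension to non-convex flows. For the Ricci flow, heat kernels based at the singular time were studied by Bamler \cite{Ba}; see \cite{ZZ} for uniqueness in a K\"ahler setting with a type I bound on the scalar curvature. Our results are Theorems \ref{count} and \ref{main}.
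\end{remark}

A smooth solution of $\partial_tu=\kappa\D_tu$ on some $[t_0,T[\times M$ is called \emph{$\kappa$-caloric}. It is bounded, and $u(t,x)=\int K(t,x;t',y)u(t',y)\,d\mu_{t'}(y)$ for $t'<t$, where $K$ is the transition density of the diffusion. An \emph{entrance law} is a family $\pi=(\pi_t)_{t<T}$ of probability measures on $M$ such that
\[
\langle\pi,u\rangle:=\int u(t,\cdot)\,d\pi_t
\]
is independent of $t$ for each $\kappa$-caloric $u$. By the Markov property and Kolmogorov's theorem, taking for $\pi_t$ the law of $X_{T-t}$ identifies laws of processes without birth with entrance laws.

Huisken's monotonicity formula \cite{H90} gives
\begin{equation}\label{area}
\mu_t(|F_t-z|\le r)\le Cr^n\qquad\text{for all }t,z,r.
\end{equation}
Except in Section 3, constants may depend on the flow and on the speeds involved. The next lemma follows the method of Nash \cite{Na}.

\begin{lemma}\label{nash}
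Fix $(t,x)$ and let $h_\tau=K(t,x;t-\tau,\cdot)$. Then
\[
h_\tau\le C\tau^{-n/2},\qquad \int|F_{t-\tau}-F_t(x)|\,h_\tau\,d\mu_{t-\tau}\le C\sqrt\tau .
\]
\end{lemma}

\begin{proof}
On a closed submanifold of Euclidean space, every smooth positive probability density $h$ satisfies \cite{Br}
\[
\int h\log h+n+\frac n2\log 4\pi\le\int\Big(\frac{|\nabla h|^2}h+|\vec H|^2h\Big).
\]
This extends to immersions, which are limits of embeddings in higher codimension. Scaling, and Jensen's inequality for $h=f^2/\|f\|_2^2$, give
\[
\|f\|_2^{2+4/n}\le C\|f\|_1^{4/n}\int(|\nabla f|^2+|\vec H|^2f^2).
\]
Let $f>0$ solve either the heat equation or its conjugate $\partial_\tau f=\kappa\D f-|\vec H|^2f$. In both cases $\|f\|_1$ does not increase, and the derivative of $\|f\|_2^2$ is $-\int(2\kappa|\nabla f|^2+|\vec H|^2f^2)$. So after a time $\tau$ the squared $L^2$ norm of $K$, in either space variable, is at most $C\tau^{-n/2}$. The first bound follows from the Chapman--Kolmogorov equation.

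Let $I(\tau)$ be the integral in the second bound, and $Q=-\int h_\tau\log h_\tau$. Then
\[
Q'=\int\Big(\kappa\frac{|\nabla h|^2}h+|\vec H|^2h\Big),\qquad I'\le\int(\kappa|\nabla h|+|\vec H|h)\le C\sqrt{Q'}.
\]
By the first bound, $G=Q-\frac n2\log\tau+C_0\ge0$ for some $C_0$. Using $\sqrt{Q'}\le\tau^{-1/2}+\tau^{1/2}Q'$ and integrating by parts, we get $I\le C\sqrt\tau(1+G)$. Jensen's inequality and \eqref{area} give
\[
Q\le1+\log\int e^{-|F_{t-\tau}-F_t(x)|/I}\le C+n\log I .
\]
Hence $e^{G/n}\le C(1+G)$, so $G$ is bounded.
\end{proof}

Now fix $z\in M_T$ and rescale by $s=-\log(T-t)$, $\xi=e^{s/2}(F_t-z)$. Whenever time is called $s$, geometric quantities refer to the immersion $\xi$. The heat equation becomes $\partial_su=\kappa\D u$. Let $\gamma^\kappa_s$ be the measure on $M$ with density $(4\pi)^{-n/2}e^{-|\xi|^2/4\kappa}$ with respect to the rescaled volume. Put $\gamma_s=\gamma^1_s$ and $S=\vec H+\xi^\perp/2$. We have $\partial_s\xi=\vec H+\xi/2$, and the volume element grows at the rate $n/2-|\vec H|^2$. So for every smooth $w$,
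\begin{equation}\label{mono}
\frac d{ds}\int w\,d\gamma^\kappa_s=\int(\partial_s-\kappa\D)w\,d\gamma^\kappa_s-\int w\Big(|S|^2+\frac{1-\kappa}{2\kappa}S\cdot\xi\Big)d\gamma^\kappa_s .
\end{equation}
For $\kappa=1$ this is Huisken's formula. The mass $\gamma_s(M)$ decreases to the \emph{Gaussian density} $\Theta(z)\ge1$. By \eqref{area}, all moments of $\xi$ under $\gamma_s^\kappa$ are bounded in $s$.

A \emph{shrinker} is a nonzero integral $n$-varifold $V$ with Euclidean area growth and $\vec H=-\xi^\perp/2$. We use two standard facts \cite{H90,Il}. The Gaussian area $(4\pi)^{-n/2}\int e^{-|\xi|^2/4}d\|V\|$ of a shrinker is at least $1$. Every sequence $s_i\to\infty$ has a subsequence along which the rescaled area measures at times $s_i+a$ converge, locally uniformly in $a\in\R$, to the measure $\|V\|$ of a shrinker of Gaussian area $\Theta(z)$. We call it a \emph{tangent shrinker} at $z$. Its \emph{multiplicity} $m(V)$ is the largest integer $m$ for which $V/m$ is integral. Thus $m(V)\le\Theta(z)$, and $m(V)=1$ as soon as $V$ has density one on a set of positive measure.

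\begin{lemma}\label{energy}
Let $u$ be $\kappa$-caloric on $[s,\infty[$ with $|u|\le1$. For every $\kappa'>0$ we have $\int_s^{s+1}\!\int|\nabla u|^2d\gamma^{\kappa'}\le C$. If $s\to\infty$ and $s'-s\ge0$ stays bounded, then, uniformly in $u$,
\begin{equation}\label{E}
\Big[\int u\,d\gamma^\kappa\Big]_s^{s'}=o(1),\qquad
\Big[\int u^2d\gamma^\kappa\Big]_s^{s'}=-2\kappa\int_s^{s'}\!\!\int|\nabla u|^2d\gamma^\kappa+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $(\partial_s-\kappa'\D)u^2=-2\kappa|\nabla u|^2+(\kappa-\kappa')\D u^2$ and $\kappa'\int\D u^2\,d\gamma^{\kappa'}=\int u\,\xi\cdot\nabla u\,d\gamma^{\kappa'}$. So \eqref{mono} and the Cauchy--Schwarz inequality give the first bound. With $w=1$ they show that $\int_s^{s+1}\!\int|S|^2d\gamma^{\kappa'}$ is bounded for every $\kappa'$, and tends to $0$ for $\kappa'=1$. It then tends to $0$ for every $\kappa'$, because the bound for $2\kappa'$ controls the region where $|\xi|$ is large. Now apply \eqref{mono} to $u$ and $u^2$.
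\end{proof}

In what follows $s_i\to\infty$, and $(w_i)$ is a uniformly bounded sequence of $\R^k$-valued functions on $[s_i,\infty[\times M$, each component being caloric with speed $1$ or $\kappa$. We say that $(w_i)$ is \emph{steady at $(s_i)$} if
\[
\int_{s_i}^{s_i+\ell}\!\!\int|\nabla w_i|^2d\gamma\longrightarrow0\qquad\text{for every }\ell>0 .
\]
By the same control of tails, $\gamma$ may be replaced here by any $\gamma^{\kappa'}$. We will use freely that a convergence which is locally uniform in a time shift $a$ is uniform for $|a|\le q_i$, if $q_i\to\infty$ slowly enough.

\begin{lemma}\label{steady}
\emph{i)} Given $q_i\to\infty$, there are $a_i\in[0,q_i]$ with $a_i\to\infty$ such that $(w_i)$ is steady at $(s_i+a_i)$.

\emph{ii)} Let $(w_i)$ be steady at $(s_i)$, let $\chi:\R^k\to\R$ be smooth, and let $U_i$ be uniformly bounded $1$-caloric functions on $[s_i,\infty[$. Then $\big[\int\chi(w_i)U_i\,d\gamma\big]_{s_i}^{s_i+a}\to0$, locally uniformly in $a\ge0$.

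\emph{iii)} If $(w_i)$ is steady at $(s_i)$, there are times $s_i'\in[s_i,s_i+1]$ with the following property. For every smooth $\chi$ and real $\lambda$, there are $\lambda_i\to\lambda$ such that the pieces $\{\chi(w_i(s_i'))>\lambda_i\}$, immersed by $\xi$, subconverge as varifolds to zero or to a shrinker.
\end{lemma}

\begin{proof}
i) Measure the energy of each component with the weight of its own speed. By \eqref{E}, if the integers $\ell_i\to\infty$ grow slowly, the energy on $[s_i,s_i+\ell_i^2+\ell_i]$ is bounded. One of the intervals $s_i+[j\ell_i,(j+1)\ell_i]$, $1\le j\le\ell_i$, therefore carries energy $O(1/\ell_i)$.

ii) If $\kappa_j$ is the speed of the $j$-th component, then
\[
(\partial_s-\D)(\chi(w)U)=U\sum_j(\kappa_j-1)\partial_j\chi\,\D w^j-U\,D^2\chi(\nabla w,\nabla w)-2\nabla(\chi(w))\cdot\nabla U .
\]
After integration by parts, the $\gamma$-integral of this expression is at most $C\int|\nabla w|(|\nabla w|+|\nabla U|+|\xi|)\,d\gamma$ in absolute value. Use \eqref{mono} and Lemma \ref{energy}.

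iii) Choose $s_i'$ so that $\int(|\nabla w_i|^2+|S|^2)\,d\gamma_{s_i'}\to0$. The coarea formula and Sard's theorem give regular values $\lambda_i\to\lambda$ whose level sets have Gaussian $(n-1)$-measure tending to $0$. The pieces then have locally bounded mass and first variation. By Allard's compactness theorem \cite{Al}, they subconverge to an integral varifold. The boundary and $S$ disappear from the first variation in the limit, which leaves $\vec H=-\xi^\perp/2$.
\end{proof}

\section{Tightness, and the number of laws}

We first show that a process without birth has a starting point in the ambient space. We then count the laws with a given starting point. The codimension is arbitrary in this section.

Let $\mathcal E_z$ be the convex set of entrance laws with $\int|F_t-z|\,d\pi_t\to0$ as $t\uparrow T$.

\begin{proposition}\label{tight}
\emph{i)} For every process without birth, $Y_\tau=F_{T-\tau}(X_\tau)$ converges in $L^1$ as $\tau\downarrow0$ to a random point $Y_0\in M_T$, and $\E|Y_\tau-Y_0|\le C\sqrt\tau$.

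\emph{ii)} If $(t_i,x_i)\to z$, there is $\pi\in\mathcal E_z$ such that, along a subsequence, $u(t_i,x_i)\to\langle\pi,u\rangle$ for all $\kappa$-caloric $u$.

\emph{iii)} There is $c>0$ such that, for $\pi\in\mathcal E_z$ and $E\subset M$ Borel, $\pi_t(E)\ge\frac12$ implies $\gamma_s(E)\ge c$.
\end{proposition}

\begin{proof}
Lemma \ref{nash} gives $\E|Y_\tau-Y_{\tau'}|\le C|\tau-\tau'|^{1/2}$, hence i). For ii), extract weak limits of $K(t_i,x_i;t,\cdot)\mu_t$ for a sequence of times $t\uparrow T$. By the Chapman--Kolmogorov equation they define an entrance law, and the moment bound passes to the limit. For iii), the density of $\pi_t$ with respect to the rescaled volume is bounded by Lemma \ref{nash}. By i), $\pi_t(|\xi|>r)\le\frac14$ for some fixed $r$.
\end{proof}

So $\mathcal E_z$ is nonempty for $z\in M_T$. It is compact for the weak convergence of marginals, being defined by the closed conditions $\int|F_t-z|\,d\pi_t\le C\sqrt{T-t}$. Let $N_\kappa(z)$ be the number of its extreme points. When this number is finite, $\mathcal E_z$ is their convex hull, by the Krein--Milman theorem.

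\begin{lemma}\label{separate}
If $N_\kappa(z)\ge k$, there are $\kappa$-caloric functions $u^1,\dots,u^k\ge0$ with $\sum u^j\le1$ and $\gamma_s(u^j\ge\frac34)\ge c$ for all $j$ and all large $s$.
\end{lemma}

\begin{proof}
Let $\pi,\pi'$ be extreme points, and suppose that the mass of $\pi_{t_i}\wedge\pi'_{t_i}$ is bounded below for some $t_i\uparrow T$. Propagate these measures to earlier times by $K$ and extract a limit. We obtain a positive multiple of an entrance law, dominated by both $\pi$ and $\pi'$. By extremality it is proportional to both, so $\pi=\pi'$.

Hence, given distinct extreme points $\pi^1,\dots,\pi^k$ and $t_0$ close to $T$, there are smooth functions $f^j:M\to[0,1]$ with disjoint supports and $\int f^jd\pi^j_{t_0}\ge\frac78$. Their caloric extensions satisfy $\pi^j_t(u^j\ge\frac34)\ge\frac12$ for $t\ge t_0$. Apply Proposition \ref{tight} iii).
\end{proof}

\begin{theorem}\label{count}
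For every closed immersed mean curvature flow, every $\kappa>0$ and every $z\in M_T$,
\[
1\le N_\kappa(z)\le\Theta(z).
\]
In particular, the process starting from $z$ is unique in law if $\Theta(z)<2$.
\end{theorem}

\begin{proof}
Let $u=(u^1,\dots,u^k)$ be given by Lemma \ref{separate}. By Lemma \ref{steady} i), $u$ is steady at some sequence of times. Apply Lemma \ref{steady} iii) to each coordinate, with $\lambda=\frac23$. The $k$ pieces are disjoint in $M$, and each has Gaussian area at least $c$. So they subconverge to $k$ shrinkers, whose Gaussian areas add up to at most $\Theta(z)$. Each of these areas is at least $1$.
\end{proof}

\begin{proposition}\label{mixture}
Suppose that $\mathcal E_z=\{\pi^z\}$ for all $z\in M_T$. Then the entrance laws are exactly the mixtures $\int\pi^z\,\rho(dz)$, with $\rho$ a probability measure on $M_T$. The measure $\rho$ is the law of $Y_0$.
\end{proposition}

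\begin{proof}
By Proposition \ref{tight} ii), $u(t,x)\to\langle\pi^z,u\rangle$ as $(t,x)\to z$, for every $\kappa$-caloric $u$. By a diagonal argument this limit is continuous in $z$, so the mixtures are well defined. They are entrance laws with starting distribution $\rho$. Conversely, for any process without birth, dominated convergence along a sequence $\tau\downarrow0$ gives $\langle\pi,u\rangle=\E\,u(T-\tau,X_\tau)=\E\langle\pi^{Y_0},u\rangle$.
\end{proof}

\begin{remark}
The bound of Theorem \ref{count} is attained: if the flow is smooth up to time $T$ and $z$ has $k$ preimages, then $N_\kappa(z)=\Theta(z)=k$.

Uniqueness can also fail for an immersed flow which shrinks to a point. By \cite[Theorem 1]{DHW}, a plane figure-eight with zero signed area, an interior axis of symmetry and exactly two inflection points shrinks to a point $z$. Its tangent angle is a real-valued $1$-caloric function. The oscillation of this angle is always at least $\pi$, since the curve is closed. So it has no limit as $(t,x)\to z$, and $N_1(z)\ge2$ by Proposition \ref{tight} ii).
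\end{remark}

\section{Coupling in the ambient space}

From now on $d=n+1$ and $F_0$ is an embedding, so that every $F_t$ is one. This section concerns only the speed $\kappa=1$. It proves an auxiliary estimate for the seminorm
\[
[f]_t=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|F_t(x)-F_t(y)|^\alpha}.
\]

\begin{remark}
The idea of coupling two Brownian motions so as to control their ambient distance is due to Neel \cite{Ne}, for minimal surfaces in $\R^3$. Lemma \ref{coupling} is a variant of his coupling. The logarithm of the distance between two sheets of a flow was shown to be a supersolution of the heat equation by Bamler and Kleiner \cite{BK}, and for disjoint flows by Colding and Minicozzi \cite{CM}. To pass from the logarithm to a small power, we couple several particles to the same one.
\end{remark}

\begin{lemma}\label{coupling}
Let $e,\nu,\nu'$ be unit vectors in $\R^{n+1}$ and $R=I-2e\otimes e$. Choose the sign of $\nu$ so that $c=\nu\cdot R\nu'\ge0$, and write $R\nu'=c\nu+\sqrt{1-c^2}\,p$ with $p\perp\nu$ a unit vector. Let $P,P'$ be the orthogonal projections onto $\nu^\perp,\nu'^\perp$. Put $\beta=(1-\nu\cdot\nu')/2$ and $\sigma=\sqrt{1-\beta^2}$. There is a matrix $O=POP'$ such that
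\begin{equation}\label{marg}
OO^*+\sigma^2p\otimes p=P,\qquad \tr\big(R(O-P')\big)=1-2(e\cdot\nu')^2+\beta c,
\end{equation}
and such that $A=(O-P')(O-P')^*+\sigma^2p\otimes p$ satisfies
\begin{equation}\label{gain}
\tr A\le18\sigma^2,\qquad\tr(RA)\le-c\sigma^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde R$ be the reflection in $(\nu+R\nu')^\perp$. Then $\tilde RR\nu'=-\nu$, so
\[
O=(I-(1-\beta)p\otimes p)\tilde RRP'
\]
satisfies $O=POP'$ and the first identity. Hence $A=P+P'-O-O^*$. The matrix $P''=RP'R$ is the projection onto $(R\nu')^\perp$. Since $|\nu+R\nu'|^2=2+2c$, we find
\[
\tr(\tilde RP'')=n-1+c,\qquad p\cdot\tilde RP''p=p\cdot\tilde Rp=c .
\]
So $\tr(RO)=n-1+\beta c$. Together with $\tr(RP')=n-2+2(e\cdot\nu')^2$, this gives the second identity.

The Gram determinant of $e,\nu,\nu'$ is $1-(e\cdot\nu)^2-(e\cdot\nu')^2-(1-2\beta)c\ge0$. Therefore
\[
\tr(RA)=2\big((e\cdot\nu)^2+(e\cdot\nu')^2-1-\beta c\big)\le-2c(1-\beta)\le-c\sigma^2 .
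\]
Finally, the component of $\nu+R\nu'$ orthogonal to $e$ has squared length at most $|\nu+\nu'|^2=4(1-\beta)$. So the angle $\theta$ between $e$ and $\nu+R\nu'$ satisfies $\sin^2\theta\le2(1-\beta)$. With the Hilbert--Schmidt norm,
\[
\tr A\le|(\tilde RR-I)P'|^2+2(1-\beta)\le8\sin^2\theta+2(1-\beta)\le18\sigma^2. \qedhere
\]
\end{proof}

A \emph{configuration} consists of a base point $W=(W_1,\dots,W_k)$, with nonzero entries in $\R^{n+1}$, and of unit vectors $\nu_1,\dots,\nu_k,\nu'$. We apply the lemma to each triple $(W_j/|W_j|,\nu_j,\nu')$, and put $\varsigma=\sum\sigma_j^2$. The \emph{noise vectors} of the configuration are the following $n+k$ elements of $(\R^{n+1})^k$:
\[
\zeta_v=(O_1v-v,\dots,O_kv-v),\qquad\zeta_j=(0,\dots,\sigma_jp_j,\dots,0),
\]
where $v$ runs through an orthonormal basis of $\nu'^\perp$. By \eqref{gain}, $\sum|\zeta|^2\le18\varsigma$.

\begin{proposition}\label{holder}
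There is $\alpha=\alpha(n)\in\,]0,1[$ such that $[u(t)]_t\le2[u(t_0)]_{t_0}$ for every $1$-caloric function $u$ on a flow of closed embedded hypersurfaces, and all $t\ge t_0$.
\end{proposition}

\begin{proof}
Suppose that this fails for a sequence $\alpha_i\to0$. The manifold, the flow and $u$ depend on $i$, which we omit from their notation. We take $t_0=0$. The quotient defining $[u(t)]_t$ extends continuously by $0$ to the diagonal. So there is a first time $t_i$ at which the seminorm has doubled, and the supremum is then attained. After a parabolic rescaling and a normalization of $u$, we have $[u(0)]_0=1/(2\alpha_i)$ and
\[
D_i(t,x,y):=\frac{|F_t(x)-F_t(y)|^{\alpha_i}}{\alpha_i}-u(t,x)+u(t,y)\ge0\qquad(0\le t\le t_i),
\]
with equality at time $t_i$ for a pair at distance $1$.

Along the backward diffusion from $(t,x)$, both $u$ and $F$ are martingales. The covariance rate of $F$ is twice the tangential projection. Using two independent diffusions, we get for $r=|F_t(x)-F_t(y)|$
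\[
u(t,x)-u(t,y)\le(r^2+4nt)^{\alpha_i/2}/(2\alpha_i).
\]
Consequently
\begin{equation}\label{early}
D_i\to\infty\quad\text{uniformly for $t\le1$ and $r$ in compact subsets of }]0,\infty[ .
\end{equation}

Let $\mathcal C_k$ be the set of tuples $Z=(Z_1,\dots,Z_k)$ of nonzero vectors for which, along a subsequence, there are times $t\le t_i$ and points $x_1,\dots,x_k,y$, all depending on $i$, with
\[
F_t(x_j)-F_t(y)\to Z_j,\qquad D_i(t,x_j,y)\to0\qquad(1\le j\le k).
\]
The set $\mathcal C_1$ is nonempty. Entries of such tuples may be permuted, repeated or deleted. Put $J(W)=W/|W|^2$ for $W\in\R^{n+1}\setminus\{0\}$.

\medskip\noindent\emph{Step 1. If $Z\in\mathcal C_k$, the points $J(Z_j)$ are collinear.}

Take times and points defining $Z$. By \eqref{early}, $t>1$ for large $i$. Put $W_j=F_t(x_j)-F_t(y)$ and $J_j=|W_j|^{\alpha_i-2}W_j$, so that $J_j\to J(Z_j)$. Fix $h\in\,]0,1[$. Let $y_h$ be the position after time $h$ of the backward diffusion from $(t,y)$, and let $\eta=F_{t-h}(y_h)-F_t(y)$. The random variable
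\[
L_j=u(t-h,y_h)-u(t,y)-J_j\cdot\eta
\]
has mean zero. Average the inequality $D_i(t-h,\cdot,y_h)\ge0$ over an independent diffusion from $(t,x_j)$. By concavity of $r\mapsto r^{\alpha_i/2}$,
\[
0\le D_i(t,x_j,y)+L_j+\tfrac12|W_j|^{\alpha_i-2}(|\eta|^2+2nh).
\]
Hence $\E|L_j|\le Ch+o(1)$, and $\E|(J_j-J_l)\cdot\eta|\le Ch+o(1)$, with $C=C(n,Z)$.

If three of the $J(Z_j)$ were not collinear, we would get $\E|\Pi\eta|\le Ch+o(1)$, where $\Pi$ is the projection onto a $2$-plane depending on $i$. But $\tr(\Pi P)\ge1$ for every projection $P$ onto a hyperplane, so $\E|\Pi\eta|^2\ge2h$. Since $\E|\eta|^4\le Ch^2$, H\"older's inequality gives $\E|\Pi\eta|\ge\sqrt h/C$. This is a contradiction for small $h$.

\medskip\noindent\emph{Step 2. Let $Z\in\mathcal C_k$, and let $\Phi$ be a smooth vector-valued map which vanishes on $\mathcal C_k$ near $Z$. Then there is a sequence of configurations, with base points tending to $Z$, for which}
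\begin{equation}\label{noise}
\varsigma>0,\qquad\sum_jc_j\sigma_j^2=o(\varsigma),\qquad\sum_\zeta|D\Phi(Z)\zeta|^2=o(\varsigma).
\end{equation}

Fix $\Lambda\ge1$ and a small closed ball $B$ about $Z$, and put $\Psi(W)=|W-Z|^2-\Lambda|\Phi(W)|^2$. Along the subsequence defining $Z$, choose $\lambda_i\to\infty$ so slowly that $\lambda_i\alpha_i\to0$ and that $\lambda_iD_i\to0$ at the defining points. Choose $\epsilon_i>0$ with $\epsilon_it_i\to0$. Minimize
\[
\lambda_i\sum_jD_i(t,x_j,y)+\Psi(W)+\epsilon_it,\qquad W=(F_t(x_j)-F_t(y))_{j\le k},
\]
over the compact set where $t\in[0,t_i]$ and $W\in B$. The minimum is at most $o(1)$. So every limit of the minimizing $W$ lies in $\mathcal C_k\cap B$ and satisfies $\Psi\le0$, which forces it to be $Z$. For large $i$ the minimizer therefore has $W$ in the interior of $B$, and $t>0$ by \eqref{early}.

At this point the time derivative is nonpositive and the Hessian on $M^{k+1}$ is nonnegative. Consider the configuration given by $W$ and by the normals at $x_1,\dots,x_k,y$. Sum the Hessian over the tangent vectors $(O_1v,\dots,O_kv,v)$ and $(\zeta_j,0)$, and subtract the time derivative. By \eqref{marg}, this operator acts as $\D-\partial_t$ on functions of a single point, so it annihilates $u$ and $F$. What remains is
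\[
\epsilon_i\le\lambda_i\sum_j|W_j|^{\alpha_i-2}\big(\tr(R_jA_j)+\alpha_i\,e_j\cdot A_je_j\big)+\sum_\zeta D^2\Psi(W)(\zeta,\zeta).
\]
In particular $\varsigma>0$. By \eqref{gain} and $\Phi(Z)=0$,
\[
\lambda_i\sum_j|W_j|^{\alpha_i-2}c_j\sigma_j^2+2\Lambda\sum_\zeta|D\Phi(Z)\zeta|^2\le(36+o(1))\,\varsigma .
\]
Letting $i\to\infty$ and then $\Lambda\to\infty$ proves \eqref{noise}.

\medskip\noindent\emph{Step 3. Each $\mathcal C_k$ contains a tuple with distinct entries.}

Suppose that $Z\in\mathcal C_k$ has distinct entries and that no element of $\mathcal C_{k+1}$ does. Then every $(W,W')\in\mathcal C_{2k}$ near $(Z,Z)$ has $W=W'$. Apply Step 2 to $\Phi(W,W')=W-W'$. The vectors $\zeta_j$ alone contribute $\varsigma$ to the last sum in \eqref{noise}, a contradiction. The claim follows by induction.

\medskip\noindent\emph{Step 4. Conclusion.}

Take a tuple in $\mathcal C_6$ with distinct entries. By Step 1, $J(Z_j)=J_0+l_j\omega$, where $|\omega|=1$, $J_0\perp\omega$ and the $l_j$ are distinct. Keep four entries with $l_j^2\ne|J_0|^2$, and apply Step 2 to
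\[
\Phi(W)=\big((J(W_j)-J(W_1))\wedge(J(W_2)-J(W_1))\big)_{j=3,4}.
\]
After extraction, all the data of the configurations converge, and $\sigma_{j_0}^2\ge\varsigma/4$ for a fixed index $j_0$. We denote the limits by the same letters. Since $DJ(Z_j)=R_j/|Z_j|^2$, a vector $(\delta_1,\dots,\delta_4)$ lies in $\ker D\Phi(Z)$ if and only if the component of $R_j\delta_j/|Z_j|^2$ orthogonal to $\omega$ is an affine function of $l_j$.

By \eqref{noise}, $c_{j_0}=0$, and the vector whose only nonzero entry is $p_{j_0}$, in position $j_0$, lies in this kernel. An affine function with three zeros vanishes, so $\nu'=R_{j_0}p_{j_0}=\pm\omega$. As $\varsigma\le4$, we also have $c_j\sigma_j=0$ for all $j$, and each $\zeta_v$ lies in the kernel. Taking the scalar product with $v\perp\omega$ and summing over $v$, we find an affine function $f$ with
\[
f(l_j)=\tr\big(R_j(O_j-P')\big)/|Z_j|^2\qquad(1\le j\le4).
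\]
If $c_j\ne0$, then $\sigma_j=0$, so $O_j=P'$ by \eqref{gain} and $f(l_j)=0$. If $c_j=0$, then \eqref{marg} gives $f(l_j)=|J_0|^2-l_j^2\ne0$. The second case occurs for $j_0$, so $f\not\equiv0$ and the first case occurs at most once. The second case occurs at most twice, because $f$ is affine. There are four indices, which is the desired contradiction.
\end{proof}

\section{Uniqueness for embedded hypersurfaces}

We now return to an arbitrary speed. The argument of Section 3 does not apply when $\kappa\ne1$, because $F$ is no longer caloric. We use it instead to show that steady functions take at most $m(V)$ values in the limit.

Fix $z\in M_T$. Laws, means and covariances of functions at time $s$ refer to the probability $\gamma_s/\gamma_s(M)$. Write $[U(s)]$ for the H\"older seminorm with respect to $\xi$. For $1$-caloric $U$, Proposition \ref{holder} reads
\begin{equation}\label{decay}
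[U(s+a)]\le2e^{-\alpha a/2}[U(s)]\qquad(a\ge0).
\end{equation}

\begin{lemma}\label{atoms}
Let $(w_i)$ be steady at $(s_i)$, and suppose that $(s_i)$ gives a tangent shrinker $V$ of multiplicity $m$. If the law of $w_i(s_i)$ converges to $\rho$, then
\[
\rho=\tfrac1m(\delta_{b_1}+\dots+\delta_{b_m})
\]
for some points $b_j$, not necessarily distinct. The limit is the same if $\gamma$ is replaced by $\gamma^\kappa$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^{n+1})$, let $\chi$ be smooth, and let $U_i$ be $1$-caloric with $U_i(s_i)=\varphi(\xi)$. By \eqref{decay}, the covariance of $U_i$ and $\chi(w_i)$ at time $s_i+a$ is $O(e^{-\alpha a/2})$. By Lemma \ref{steady} ii), it differs by $o(1)$ from their covariance at time $s_i$. Letting $a\to\infty$, we see that $\xi$ and $w_i$ are asymptotically independent at time $s_i$. So the image of the rescaled volume under $(\xi,w_i)$ converges to $\|V\|\otimes\rho$. This proves the last assertion.

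The same holds at the times $s_i'$ of Lemma \ref{steady} iii), with the same $V$ and $\rho$. If $\rho(\chi=\lambda)=0$, the pieces in that lemma converge to $\rho(\chi>\lambda)V$, which is therefore integral. As $m$ is the greatest common divisor of the essential values of the density of $V$, we get $\rho(\chi>\lambda)\in\frac1m\mathbb Z$. Taking $\chi=-|\cdot-b|^2$ shows that each point $b$ of the support of $\rho$ is an atom with mass in $\frac1m\mathbb Z$.
\end{proof}

\begin{proposition}\label{mult}
For every $\kappa>0$ and every tangent shrinker $V$ at $z$, we have $N_\kappa(z)\le m(V)$.
\end{proposition}

\begin{proof}
Let $u=(u^1,\dots,u^k)$ be given by Lemma \ref{separate}. By Lemma \ref{steady} i), with $q_i$ growing slowly, $u$ is steady at a sequence of times which gives $V$. A limit law of $u$ at these times charges each of the $k$ disjoint sets $\{b\in\R_+^k:\sum b^l\le1,\ b^j\ge\frac34\}$. So $k\le m(V)$ by Lemma \ref{atoms}.
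\end{proof}

\begin{proposition}\label{three}
If all tangent shrinkers at $z$ have multiplicity at most $3$, then $N_\kappa(z)=1$ for every $\kappa>0$.
\end{proposition}

\begin{proof}
Suppose that $N_\kappa(z)\ge2$. Then some $\kappa$-caloric $u$ has no limit as $(t,x)\to z$, since such a limit would equal $\langle\pi,u\rangle$ for all $\pi\in\mathcal E_z$. Normalize $u$ so that its lower and upper limits are $0$ and $1$. By Proposition \ref{tight} ii), some $\pi\in\mathcal E_z$ has $\langle\pi,u\rangle=1$. As $\pi_t$ concentrates near $z$, it follows that $u\to1$ in $\pi_t$-probability. The same argument applies to $0$. By Proposition \ref{tight} iii), every limit law of $u(s)$ as $s\to\infty$ has atoms at $0$ and at $1$. We pass to subsequences freely below.

\medskip\noindent\emph{Step 1. The function $u$ is steady at every sequence $s_i\to\infty$.}

Let $V$ be the tangent shrinker along $(s_i)$. Let $q_i\to\infty$ so slowly that $s_i-q_i\to\infty$, and that \eqref{E} and the convergence to $V$ are uniform on $[s_i-q_i,s_i+q_i]$. Apply Lemma \ref{steady} i) from the times $s_i-q_i$ and from the times $s_i$. We get sequences $s_i^-\le s_i\le s_i^+$ in this interval at which $u$ is steady, with $s_i^+-s_i\to\infty$.

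By Lemma \ref{atoms}, either $m(V)=2$ and both limit laws are $\frac12(\delta_0+\delta_1)$, or $m(V)=3$ and they are $\frac13(\delta_0+\delta_1+\delta_{b^\pm})$. Their means agree by \eqref{E}, so the two laws are equal. The second part of \eqref{E} now shows that the energy on $[s_i^-,s_i^+]$ tends to $0$.

\medskip\noindent\emph{Step 2. Construction of cuts.}

An \emph{$\ell$-cut} is a pair $(s,v)$, where $v$ is $1$-caloric on $[s,\infty[$ with values in $[0,1]$, the mean of $v(s)$ lies in $[\frac14,\frac34]$, and
\[
\int v(1-v)\,d\gamma_{s'}\le1/\ell\qquad\text{for }s\le s'\le s+\ell .
\]
Let $(w_i)$ be real-valued and steady at $(s_i)$, with a limit law which is not a Dirac mass. By Lemma \ref{atoms}, this law has two or three atoms, with masses in $[\frac13,\frac23]$. Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ at one atom and to $0$ at the others. Let $v_i$ be $1$-caloric with $v_i(s_i)=\chi(w_i(s_i))$. Then
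\[
v_i(1-v_i)\le\chi(w_i)(1-v_i)+(1-\chi(w_i))v_i .
\]
The integral of the right side tends to $0$ at time $s_i$, hence uniformly on $[s_i,s_i+\ell]$ by Lemma \ref{steady} ii). So for each $\ell$, the pair $(s_i,v_i)$ is an $\ell$-cut when $i$ is large. Taking $w_i=u$, we see that $\ell$-cuts exist at arbitrarily late times.

\medskip\noindent\emph{Step 3. For large $\ell$, every $\ell$-cut $(s,v)$ with $s\ge\ell$ satisfies, at time $s$,}
\begin{equation}\label{cov}
|\Cov(v,u)|+|\Cov(v,u^2)|\ge1/\ell .
\end{equation}

Otherwise there are counterexamples $(s_i,v_i)$ with $\ell_i\to\infty$. By \eqref{E} at speed $1$, the sequence $(v_i)$ is steady at $(s_i)$. By Step 1, so is $(u,v_i)$. Its limit law is an average of two or three Dirac masses. Under this law the second coordinate $v$ takes values in $\{0,1\}$, has mean in $[\frac14,\frac34]$, and is uncorrelated with $u$ and $u^2$. As $u$ takes at most three values, $v$ is uncorrelated with every function of $u$. Since $u$ is not constant, one of its values comes from exactly one of the Dirac masses. There $v$ must equal its mean, which is impossible.

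\medskip\noindent\emph{Step 4. Iteration.}

Fix $\ell\ge8$ as in Step 3. We claim that for every $\ell$-cut $(s,v)$ with $s$ large enough, there is an $\ell$-cut $(s',v')$ with $s'\ge s$ and $[v'(s')]\le\frac12[v(s)]$.

If not, take counterexamples $(s_i,v_i)$ with $s_i\to\infty$. By Step 1 and Lemma \ref{steady} ii), the covariances in \eqref{cov} change by $o(1)$ on $[s_i,s_i+q_i]$, for some $q_i\to\infty$. By Lemma \ref{steady} i), $(v_i)$ is steady at times $s_i'=s_i+a_i$ in this interval, with $a_i\to\infty$. Its limit law there is not a Dirac mass, by \eqref{cov}. Step 2 gives $\ell$-cuts $(s_i',v_i')$ with $v_i'(s_i')=\chi(v_i(s_i'))$. By \eqref{decay},
\[
[v_i'(s_i')]\le2e^{-\alpha a_i/2}\max_{[0,1]}|\chi'|\;[v_i(s_i)],
\]
a contradiction for large $i$.

Iterating the claim, we obtain $\ell$-cuts whose seminorms, and hence whose variances, tend to $0$. But the variance of an $\ell$-cut at its initial time is at least $\frac3{16}-\frac1\ell>0$.
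\end{proof}

\begin{theorem}\label{main}
Let $F_0$ embed $M$ as a closed hypersurface of $\R^{n+1}$, $n\ge1$, and let $\kappa>0$ and $z\in M_T$. There is exactly one law of a process without birth of speed $\kappa$ starting from $z$, in each of the following cases:
\begin{enumerate}
\item[i)] $\kappa=1$;
\item[ii)] some tangent shrinker at $z$ has multiplicity one;
\item[iii)] all tangent shrinkers at $z$ have multiplicity at most three, as happens when $\Theta(z)<4$.
\end{enumerate}
If one of these conditions holds at each $z\in M_T$, then taking the law of $Y_0$ is a bijection from the laws of processes without birth onto the probability measures on $M_T$. The process without birth is then unique in law if and only if the flow shrinks to a point.
\end{theorem}

\begin{proof}
Let $u$ be $1$-caloric and $t'\le t$. Running the diffusion from $(t,x)$ back to time $t'$ and using Proposition \ref{holder}, we get
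\[
|u(t,x)-u(t',y)|\le C_u\big(|F_t(x)-F_{t'}(y)|^2+2n(t-t')\big)^{\alpha/2}.
\]
So $u$ has a limit as $(t,x)\to z$. When $\kappa=1$, this limit equals $\langle\pi,u\rangle$ for every $\pi\in\mathcal E_z$, which proves i). Cases ii) and iii) are Propositions \ref{mult} and \ref{three}. The rest is Proposition \ref{mixture}.
\end{proof}

\begin{remark}
Tangent flows of closed embedded hypersurfaces have multiplicity one for curves \cite{Gr}, for surfaces \cite{BK}, and for mean convex hypersurfaces of any dimension \cite{HK,Wh}. So the whole conclusion holds at every speed in these classes. A strictly convex hypersurface shrinks to a point \cite{H84}, and we recover the theorem of \cite{CP}. The figure-eight of Section 2 shows that embeddedness cannot be dropped.

One case is left open: $\kappa\ne1$ and $n\ge3$, at a point with a tangent shrinker of multiplicity at least four. Such a point would be a counterexample to the multiplicity one conjecture in higher dimensions.
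\end{remark}

We end with the consequence for the equation without initial condition considered in \cite{CP}.

\begin{corollary}
Suppose that one of the conditions of Theorem \ref{main} holds at each $z\in M_T$. Let $h^z(\tau,\cdot)$ be the density of $\pi^z_{T-\tau}$ with respect to $\mu_{T-\tau}$. The nonnegative smooth solutions of
\[
\partial_\tau h+|\vec H|^2(T-\tau,\cdot)\,h=\kappa\D_{T-\tau}h\qquad\text{on }]0,T]\times M
\]
are exactly the functions $\int h^z\,\rho(dz)$, where $\rho$ is a finite positive measure on $M_T$, uniquely determined by $h$. The nonnegative solution of mass one is unique if and only if the flow shrinks to a point.
\end{corollary}

\begin{proof}
Since $\partial_t\mu_t=-|\vec H|^2\mu_t$, the equation says that $\int u\,h\,d\mu_{T-\tau}$ is constant for every $\kappa$-caloric $u$. Entrance laws have smooth densities, because $K$ is smooth. So the nonnegative solutions are the densities of the nonnegative multiples of entrance laws, and Theorem \ref{main} applies.
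\end{proof}

\end{document}
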